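# Rigidity of crystals and the monodromy of Bethe vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kamnitzer and Rybnikov describing the monodromy of inhomogeneous and trigonometric Gaudin eigenlines in terms of crystals. We show that an associative way of decomposing products of weighted sets is the crystal tensor product, provided it has the right characters and the right trivial component. We also show that crystals have only one commutor. For Gaudin eigenlines, the hypotheses follow from one explicit homotopy and a Perron–Frobenius argument.

## 1. Introduction

### Previous results

Etingof conjectured that the monodromy of homogeneous Gaudin eigenlines is the cactus group action on crystals defined in [HK]. Rybnikov proved this for $\mathfrak{sl}_2$ [Ry], White in type A [W], and Halacheva, Kamnitzer, Rybnikov and Weekes in general [HKRW]. The inhomogeneous and trigonometric version, Theorem A below, was conjectured in [IKR] and proved in [KR, Theorem 1.3]. I know of no other proof.

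That proof has two layers. First, [KR] establishes an equivalence between operadic coverings and concrete coboundary categories. Second, it obtains the link with crystals from the main theorem of [HKRW] and its proof. There, crystal operators are constructed by moving the parameter $\chi$ to the walls of the Weyl chamber. This requires the De Concini–Procesi compactification of the family of shift of argument algebras, cyclicity for the limit algebras, restriction to Levi subalgebras, and degenerations in $\chi$ and the marked points together.

### What is new

We need neither layer. The parameter $\chi$ never moves, and we use no theorem of [KR] and no known link between eigenlines and crystals. Instead we prove two elementary statements, which to my knowledge are new.

- **Theorem B.** The crystal tensor product is characterized by characters, associativity and the position of the trivial component.
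- **Theorem C.** Only one commutor on normal crystals satisfies the cactus axiom.

Thus no monodromy has to be computed. We follow a single eigenline of a two-point quadratic Hamiltonian, and the Schützenberger involution never appears. Etingof's conjecture follows as a by-product.

Like [KR], we take as known the construction and topology of the parameter spaces, the construction of the Gaudin algebras, and their simple spectrum for fixed regular $\chi$. Without simple spectrum the monodromy is not defined. These inputs are listed in §2.

## 2. Setting and statement

Let $\mathfrak g$ be a complex semisimple Lie algebra, with its Killing form, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$ and $\lambda^*=-w_0\lambda$. For dominant weights $\underline\lambda=(\lambda^1,\dots,\lambda^n)$, put $V(\underline\lambda)=V(\lambda^1)\otimes\dots\otimes V(\lambda^n)$. Fix a real, regular, dominant $\chi\in\mathfrak h$.

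### Crystals

Crystals are finite and seminormal: $\varepsilon_i$ and $\varphi_i$ count how often $e_i$ and $f_i$ can be applied, and $\varphi_i-\varepsilon_i=\mathrm{wt}_i$. We use the tensor convention of [HK, KR]. On $x\otimes y$, the operator $e_i$ acts on $x$ if $\varepsilon_i(x)>\varphi_i(y)$, and $f_i$ acts on $x$ if $\varepsilon_i(x)\ge\varphi_i(y)$. Otherwise they act on $y$. Hence
$$\varepsilon_i(x\otimes y)=\max\bigl(\varepsilon_i(y),\ \varepsilon_i(x)-\mathrm{wt}(y)_i\bigr).\tag{1}$$

The crystal $B(\lambda)$ has the character of $V(\lambda)$ and is generated by the $f_i$ from its highest element $b_\lambda$. Disjoint unions of the $B(\lambda)$ are called *normal*, and they are closed under tensor product [K]. The *depth* of $b\in B(\lambda)$ is the height of $\lambda-\mathrm{wt}(b)$. We use two standard consequences.

- **(LR)** For normal $B$, the highest elements of $B\otimes B(\lambda)$ are the $b\otimes b_\lambda$ with $\varepsilon_j(b)\le\lambda_j$ for all $j$.
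- **(CG)** The highest weight $\nu+\lambda-k\alpha_i$ occurs in $V(\nu)\otimes V(\lambda)$ once if $0\le k\le\min(\nu_i,\lambda_i)$, and otherwise not at all.

A *commutor* is a natural isomorphism $\sigma_{X,Y}:X\otimes Y\to Y\otimes X$ of normal crystals satisfying the cactus axiom
$$(1\otimes\sigma_{X,Y})\,\sigma_{X\otimes Y,Z}=(\sigma_{Y,Z}\otimes1)\,\sigma_{X,Y\otimes Z}.\tag{2}$$
Henriques and Kamnitzer [HK] constructed one. It defines the *crystal reversal* $X_1\otimes\dots\otimes X_n\to X_n\otimes\dots\otimes X_1$ as
$$(\sigma_{X_{n-1},X_n}\otimes1)\cdots(\sigma_{X_2,X_3\otimes\dots\otimes X_n}\otimes1)\,\sigma_{X_1,X_2\otimes\dots\otimes X_n}.\tag{3}$$

### Parameter spaces

The following is from [IKLPR, §§6–7, Theorems 9.23, 9.24, 11.11, 11.12] and [DJS].

**(S1)** There is a proper family $\hbar:\overline{\mathcal F}_n\to\mathbb C$ with a fibrewise action of $S_n$. Its zero fibre $\overline F_n$ compactifies the configurations $(z_1,\dots,z_n)$ modulo translation. Every other fibre is $\overline M_{n+2}$, which compactifies the configurations $(0,\zeta_1,\dots,\zeta_n,\infty)$ modulo scaling.

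There are maps $\delta_{pq}:\overline{\mathcal F}_n\to\mathbb P^1$ extending $z_p-z_q$ and $(1-\zeta_p/\zeta_q)/\hbar$. A neighbourhood of any point is embedded by $\hbar$, the $\delta_{pq}$, and the ratios $\delta_{pr}/\delta_{qr}\in\mathbb P^1$ for the triples that have collided at that point. In $\overline F_n$, the locus where all $\delta_{pq}=\infty$ is a single point, called $\infty$. The locus where all $\delta_{pq}=0$ is $\overline M_{n+1}$.

**(S2)** The family has a split real form ($\hbar,\zeta_p\in\mathbb R$) and a compact real form ($\hbar\in\sqrt{-1}\,\mathbb R$, $|\zeta_p|=1$). Their nonzero fibres are $\overline M^{\rm split}_{n+2}$ and $\overline M^{\rm comp}_{n+2}$. Both have $\overline F_n(\mathbb R)$ as a deformation retract. The scalings $(\hbar,\delta)\mapsto(a\hbar,\delta/a)$, $a>0$, act on both. As $a\to0$, they contract the open set $O=\{\text{all }\delta_{pq}\ne0\}$ to $\infty$.

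**(S3)** An element of an equivariant fundamental group is a pair $(w,\gamma)$, where $\gamma$ is a path from the base point to its $w$-translate. It acts on the fibre of an equivariant covering by $w$, followed by transport back along $\gamma$. Let $w_{pq}\in S_n$ reverse the interval $[p,q]$, and define a loop in $\overline F_n(\mathbb R)$ by
$$\rho_n(t)=(-t,-2t,\dots,-nt),\qquad t\text{ running from }+\infty\text{ to }-\infty.$$
It is based at $\infty$ and meets $\overline M_{n+1}$ at $t=0$.

- The virtual cactus group $vC_n=\pi_1^{S_n}(\overline F_n(\mathbb R),\infty)$ is generated by $S_n$, with constant paths, and by $s_{pq}=(w_{pq},\ell_{pq})$ for $p<q$. Along $\ell_{pq}$ the points $p,\dots,q$ follow $\rho_{q-p+1}$, and all other distances are infinite.
- The mirabolic cactus group $MC_n=\pi_1^{S_n}(\overline M^{\rm split}_{n+2})$ is based in the chamber $0<\zeta_1<\dots<\zeta_n$. Its element $s_{pq}$ lies over $w_{pq}$ and crosses the wall where $p,\dots,q$ collide. Its element $t_p$ lies over $(p\ \,p{+}1)$. The path of $t_p$ goes to the corner where all $\zeta_k/\zeta_{k+1}=0$, moves $\zeta_p/\zeta_{p+1}$ from $0$ to $\infty$ through the negative reals, and enters the permuted chamber.
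- The extended affine cactus group $\widetilde{AC}_n=\pi_1^{S_n}(\overline M^{\rm comp}_{n+2})$ is based at the regular $n$-gon. It is generated by the wall crossings $s_{pq}$, $p<q$, and by $r$, the long cycle with the constant path.

### Gaudin algebras

The following is from [Ry] and [IKR, Theorems 1.1–1.3, 7.11], which build on [FFR]. A family of algebras is *continuous* if its filtered pieces form vector bundles.

**(G1)** There are continuous $S_n$-equivariant families of commutative algebras
$$\mathcal A(D)\subset(U\mathfrak g^{\otimes n})^{\mathfrak g}\quad(D\in\overline M_{n+1}),\qquad \mathcal A_\chi(C)\subset(U\mathfrak g^{\otimes n})^{\mathfrak h}\quad(C\in\overline F_n).$$
The algebra $\mathcal A_\chi(z_1,\dots,z_n)$ contains $H_p=\chi^{(p)}+\sum_{q\ne p}\Omega^{(pq)}/(z_p-z_q)$, where $\Omega$ is the Casimir tensor. For real $C$, the algebra $\mathcal A_\chi(C)$ has simple spectrum on $V(\underline\lambda)$. Its eigenlines therefore form a covering of $\overline F_n(\mathbb R)$.

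**(G2)** If the points of $C$ form groups at infinite distance from one another, then $\mathcal A_\chi(C)$ is the tensor product of the algebras of the groups. Suppose instead that a set $S$ of points has collided into a bubble $D$, leaving the configuration $\overline C$. Then $\mathcal A_\chi(C)$ is generated by $\mathcal A(D)$, placed in the factors $S$, and by the image of $\mathcal A_\chi(\overline C)$ under the coproduct $\Delta_S$. The same collision rule holds for $\mathcal A$.

**(G3)** For $\theta\in\mathfrak h\cong\mathfrak h^*$ and $C\in\overline M_{n+2}$, the trigonometric algebra is $\mathcal A^{\rm trig}_\theta(C)=\psi_\theta(\mathcal A(C))$. The homomorphism $\psi_\theta:(U\mathfrak g^{\otimes n+1})^{\mathfrak g}\to U\mathfrak g^{\otimes n}$ first takes the representative in $U\mathfrak b_-\otimes U\mathfrak g^{\otimes n}$ modulo the left ideal generated by the diagonal $\mathfrak n_+$. It then applies the character $\theta$ to $U\mathfrak b_-$. The algebras $\mathcal A^{\rm trig}_{\chi/\hbar}(C)$ for $\hbar\ne0$ and $\mathcal A_\chi(C)$ for $\hbar=0$ form a continuous family on $\overline{\mathcal F}_n$.

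### The theorem

Let $E(\lambda)$ be the set of eigenlines in $V(\lambda)$ of the one-point algebra $\mathcal A_\chi\subset U\mathfrak g$. By (G2), the set of eigenlines in $V(\underline\lambda)$ at $\infty$ is $E(\lambda^1)\times\dots\times E(\lambda^n)$. To obtain equivariant coverings, we always take all reorderings of $\underline\lambda$ together.

**Theorem A.** *There are weight-preserving bijections $E(\lambda)\cong B(\lambda)$ with the following properties, for all $n$, $\underline\lambda$ and weights $\mu$.*

1. *In the monodromy action of $vC_n$ on the inhomogeneous eigenlines, $S_n$ permutes the factors, and $s_{pq}$ is the crystal reversal of the factors $p,\dots,q$.*

*Now fix $\eta\in\mathfrak h$ and put $\theta=\chi/\hbar+\eta$, with $\hbar\neq0$ sufficiently small. Consider the eigenlines of $\mathcal A^{\rm trig}_\theta$ in $V(\underline\lambda)_\mu$, identified with those at $\infty$ by transport inside $O$.*

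2. *In the split case, $MC_n$ acts through the action in part 1, by a surjection $MC_n\to vC_n$ with $s_{pq}\mapsto s_{pq}$ and $t_p\mapsto(p\ \,p{+}1)$.*
3. *In the compact case, $\widetilde{AC}_n$ acts through the action in part 1. The $s_{pq}$ act by crystal reversals, and $r$ rotates the factors cyclically.*

The theorem of [KR] is the case $\eta=0$ of part 2 and $\eta=\mu/2$ of part 3, together with part 1. It is likewise for small $\hbar$; see [KR, §§7.2–7.3].

## 3. Rigidity of the tensor product

In this section $E(\lambda)$ denotes *any* finite weighted set with the character of $V(\lambda)$, given for each dominant $\lambda$. Let $u_\lambda$ and $v_\lambda$ be its elements of weights $\lambda$ and $w_0\lambda$.

An *object* is a finite weighted set partitioned into *blocks*, each equipped with a weight-preserving bijection to some $E(\lambda)$. Every element $x$ then has a *label* in some $E(\lambda)$, and a *shape* $\mathrm{sh}(x)=\lambda$. It is *highest* if its label is $u_\lambda$, and *lowest* if its label is $v_\lambda$. A *morphism* sends blocks to blocks and preserves labels.

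A *product* is a choice of object structure on each weighted set $E(\lambda)\times E(\nu)$, where weights add. Applied block by block, it makes $X\times Y$ an object, functorially in the objects $X$ and $Y$. By characters, the shapes of the blocks follow the usual tensor product multiplicities.

**Theorem B.** *Suppose that a product satisfies:*

- **(A1)** *the object structures $(X\times Y)\times Z$ and $X\times(Y\times Z)$ on $X\times Y\times Z$ coincide;*
- **(A2)** *the element $(v_{\lambda^*},u_\lambda)$ has shape $0$, for every $\lambda$.*

*Then there are weight-preserving bijections $E(\lambda)\cong B(\lambda)$ that identify the blocks of $E(\lambda)\times E(\nu)$, with their labels, with the components of $B(\lambda)\otimes B(\nu)$.*

We write tuples as words. We will often use two consequences of (A1):

- Replacing a consecutive subword by its label does not change the label of the word.
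- If two words share a block, so do their corresponding consecutive subwords.

Call a pair $(x,y)$ *Cartan* if $\mathrm{sh}(xy)=\mathrm{sh}(x)+\mathrm{sh}(y)$. A product of two blocks has exactly one Cartan block. This gives the *Cartan embedding* $E(\lambda+\nu)\to E(\lambda)\times E(\nu)$, which sends $u_{\lambda+\nu}$ to $u_\lambda u_\nu$ and $v_{\lambda+\nu}$ to $v_\lambda v_\nu$.

**Lemma 1.**

(a) *If $xy$ is highest, so is $y$. If $xy$ is lowest, so is $x$.*

(b) *If $(xy,z)$ is Cartan, so is $(y,z)$. If $(x,yz)$ is Cartan, so is $(x,y)$.*

(c) *Every pair $(u_\kappa,x)$ is Cartan.*

*Proof.* (a) A product of two blocks contains at most one element of shape $0$, and contains one only if the two shapes are dual. So by (A2), in a pair of shape $0$ the first entry is lowest and the second is highest.

If $xy$ is highest of shape $\nu$, then $v_{\nu^*}(xy)=(v_{\nu^*}x)y$ has shape $0$, so $y$ is highest. For the second claim, use $xyu_{\nu^*}$ in the same way.

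(b) All the conditions depend only on the block of $xyz$. For the first claim, take $xyz$ highest in its block. Then $xy$ and $z$ are highest. By (a), $y$ is highest, so $(y,z)$ is Cartan. For the second claim, take $xyz$ lowest.

(c) Let $x\in X$. For $\lambda$ sufficiently dominant, (LR) shows that $X\times E(\lambda)$ has $|X|$ highest elements. By (a) they all lie in $X\times\{u_\lambda\}$. Hence $xu_\lambda$ is highest, and $(u_\kappa,xu_\lambda)$ is Cartan. Now apply (b). ∎

Fix $i$. The *top* of an object is the set of $x$ with $\mathrm{sh}(x)-\mathrm{wt}(x)\in\mathbb Z_{\ge0}\alpha_i$. The top of $E(\nu)$ has one element of each weight $\nu,\nu-\alpha_i,\dots,\nu-\nu_i\alpha_i$. By (CG),
$$x\text{ in the top and }\kappa_i=0\quad\Longrightarrow\quad(x,u_\kappa)\text{ is Cartan}.\tag{4}$$
Call $\kappa$ *deep* for $X$ if $\kappa_i=0$ and $\kappa_j\ge|X|$ for all $j\ne i$.

**Lemma 2.** *If $\kappa$ is deep for $X$, then the top of $X\times E(\kappa)$ is $X\times\{u_\kappa\}$.*

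*Proof.* Let $xy$ lie in the top. By (4) and Lemma 1(b), the pair $(y,u_{N\kappa})$ is Cartan for every $N$. By Lemma 1(c), each word
$$u_\kappa\cdots u_\kappa\,y\,u_\kappa\cdots u_\kappa$$
of length $L$ therefore lies in the unique block of shape $L\kappa$ in $E(\kappa)^L$. If $y\ne u_\kappa$, these are $L$ distinct elements of weight $L\kappa-\beta$, where $\beta=\kappa-\mathrm{wt}(y)$. But
$$\dim V(L\kappa)_{L\kappa-\beta}\le\dim (U\mathfrak n_-)_{-\beta}$$
for all $L$. So $y=u_\kappa$.

It remains to count. Let $B$ be the normal crystal with the character of $X$. By (LR), the blocks of $X\times E(\kappa)$ have shapes $\kappa+\mathrm{wt}(b)$, for $b\in B$ with $\varepsilon_i(b)=0$. The top of such a block has $\mathrm{wt}(b)_i+1$ elements, as does the $i$-string of $b$. So the whole top has $|B|=|X|$ elements. ∎

Say that $x,x'\in X$ lie on the same *$i$-string* if $xu_\kappa$ and $x'u_\kappa$ share a block, where $\kappa$ is deep.

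This does not depend on $\kappa$. Indeed, let $\kappa'$ also be deep. By Lemma 2 and (4), the condition holds exactly when $xu_\kappa u_{\kappa'}$ and $x'u_\kappa u_{\kappa'}$ share a block. By the Cartan embedding, that is the condition for $\kappa+\kappa'$.

By Lemma 2, each string has weights $\gamma,\gamma-\alpha_i,\dots,\gamma-\gamma_i\alpha_i$ for some $\gamma$, each occurring once. Let $e_i$ and $f_i$ move up and down the strings. Doing this for every $i$ makes each object a crystal. The construction is block by block, so morphisms commute with all $e_i$ and $f_i$.

**Lemma 3.** *The crystal $X\times Y$ is $X\otimes Y$.*

*Proof.* Fix $i$, and take $\kappa$ with $\kappa_i=0$ and all other coordinates sufficiently large.

*Step 1: every string of $X\times Y$ lies in a product of two strings.* Suppose $xyu_\kappa$ and $x'y'u_\kappa$ share a block. Then $yu_\kappa$ and $y'u_\kappa$ lie in the top of a common block $E(\nu)$. In particular $y$ and $y'$ lie on one string.

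Put $\kappa'=\nu-\nu_i\omega_i$, which is deep for $X$. By weights, the Cartan embedding $E(\nu)\to E(\kappa')\times E(\nu_i\omega_i)$ sends $yu_\kappa$ and $y'u_\kappa$ to elements of the form $u_{\kappa'}c$ and $u_{\kappa'}c'$. Thus $xu_{\kappa'}c$ and $x'u_{\kappa'}c'$ share a block. Dropping the last letter shows that $x$ and $x'$ lie on one string.

*Step 2: formula (1) holds in $X\times Y$.* We claim that in any object, for $\kappa$ deep and $m\ge0$,
$$xu_{\kappa+m\omega_i}\text{ is highest}\iff\varepsilon_i(x)\le m.\tag{5}$$
Put $k=\varepsilon_i(x)$. The label of $xu_\kappa$ is the unique element $c$ of weight $\nu-k\alpha_i$ in some $E(\nu)$. The word in (5) has the same label as $cu_{m\omega_i}$. By Lemma 1(a), this is highest exactly when the shape $\nu+m\omega_i-k\alpha_i$ occurs in $E(\nu)\times E(m\omega_i)$. By (CG), that means $k\le m$, which proves (5).

Now put $\lambda=\kappa+m\omega_i$. By Lemma 1(a), the word $xyu_\lambda$ is highest if and only if $yu_\lambda$ and $xu_{\lambda+\mathrm{wt}(y)}$ are both highest. By (5), this says that $\varepsilon_i(xy)\le m$ if and only if $\varepsilon_i(y)\le m$ and $\varepsilon_i(x)\le m+\mathrm{wt}(y)_i$. This is (1).

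*Step 3.* A product of two strings is thus stable under both versions of $e_i$, and the two structures have the same $\mathrm{wt}$ and $\varepsilon_i$. The pair $(\mathrm{wt},\varepsilon_i)$ separates its elements, because the tensor product of two strings consists of strings of distinct lengths. Both operators $e_i$ vanish where $\varepsilon_i=0$, and otherwise change this pair by $(\alpha_i,-1)$. So they agree. ∎

The next lemma completes the proof of Theorem B. It is a variant of Joseph's uniqueness theorem for closed families [J, §6.4] in which $E(\lambda)$ is not assumed to be generated by $u_\lambda$. The splitting trick comes from Kashiwara's grand loop argument [K].

**Lemma 4.** *There is an isomorphism of crystals $B(\lambda)\cong E(\lambda)$.*

*Proof.* Say that elements of two crystals *match* if they have the same weight and are killed by the same monomials in the $e_i$. Matching is preserved by the $e_i$ and by tensor products, and it is unaffected by Cartan embeddings.

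Let $\mathbf f$ be a monomial in the $f_i$. If $\mathbf fb_\lambda$ matches $x\in E(\lambda)$, then $x=\mathbf fu_\lambda$, since the reverse monomial in the $e_i$ takes $x$ to an element of weight $\lambda$. The same argument applies in $E(\lambda)\otimes E(\nu)$. It also shows that distinct elements of $B(\lambda)$ do not match each other.

So it suffices to find a match in $E(\lambda)$ for each $b=\mathbf fb_\lambda\ne0$. This gives an injection $B(\lambda)\to E(\lambda)$ commuting with the $e_i$, and it is bijective by cardinality.

Induct on the depth of $b$, for all $\lambda$ at once. If $\mathbf f=f_i^k$, then $b$ matches $f_i^ku_\lambda$, by weights. Otherwise $\mathbf f=\cdots f_jf_i^k$ with $j\ne i$ and $k\ge1$. Put $\omega=\omega_j$. The tensor rule gives
$$\mathbf f(b_\omega\otimes b_\lambda)=b_\omega\otimes b,\qquad f_jf_i^k(b_\lambda\otimes b_\omega)=f_i^kb_\lambda\otimes f_jb_\omega.$$
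The first equation shows that $\mathbf fb_{\lambda+\omega}\ne0$. The second then shows that $\mathbf f(b_\lambda\otimes b_\omega)=b'\otimes b''$ with both factors of positive depth. Hence both have smaller depth than $b$.

By induction, $b'\otimes b''$ has a match in $E(\lambda)\otimes E(\omega)$, necessarily $\mathbf f(u_\lambda\otimes u_\omega)$. Through the Cartan embeddings, $\mathbf fb_{\lambda+\omega}$ matches $\mathbf fu_{\lambda+\omega}$, and so $b_\omega\otimes b$ matches $\mathbf f(u_\omega\otimes u_\lambda)$.

Write $\mathbf f=f_l\mathbf g$. By induction, $\varphi_l(\mathbf gu_\lambda)=\varphi_l(\mathbf gb_\lambda)>0$. So $x=\mathbf fu_\lambda$ is nonzero, and $\mathbf f(u_\omega\otimes u_\lambda)=u_\omega\otimes x$. On $b_\omega\otimes b$ and $u_\omega\otimes x$, raising operators act only on the second factor. Therefore $b$ matches $x$. ∎

## 4. Rigidity of the commutor

**Theorem C.** *Normal crystals have only one commutor.*

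The proof reduces to components of highest weights $\lambda+\nu$ and $\lambda+\nu-\alpha_i$. A similar reduction is used for invariant cocycles on quantum groups in [NT].

*Proof.* Let $\sigma$ and $\sigma'$ be commutors, and put $\tau_{X,Y}=(\sigma'_{X,Y})^{-1}\sigma_{X,Y}$. By (2) and naturality,
$$\tau_{X\otimes Y,Z}(\tau_{X,Y}\otimes1)=\tau_{X,Y\otimes Z}(1\otimes\tau_{Y,Z}).\tag{6}$$
Call $(x,y)$ *fixed* if $\tau(x\otimes y)=x\otimes y$. By naturality, $\tau$ preserves the product of any two components. It is the identity on every component that it preserves.

The left side of (6) fixes $x\otimes y\otimes z$ if and only if $(x,y)$ and $(x\otimes y,z)$ are both fixed. Indeed, $\tau_{X\otimes Y,Z}$ cannot undo a change of component in $X\otimes Y$. The analogous statement holds for the right side. Since $(b_\lambda,b_\nu)$ is fixed, we obtain
$$(x,b_{\lambda+\nu})\text{ is fixed}\iff(x,b_\lambda)\text{ and }(x\otimes b_\lambda,b_\nu)\text{ are fixed}.\tag{7}$$

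Call $x$ *good* if $(x,b_\nu)$ is fixed for every $\nu$. Elements of depth at most $1$ are good, because by (CG) the component of $x\otimes b_\nu$ has multiplicity one in the relevant product of components.

Suppose $x=f_ix'$ with $x'$ good, and put $\lambda=\sum_j\varepsilon_j(x')\omega_j$. Then $x'\otimes b_\lambda$ is highest, and $f_i(x'\otimes b_\lambda)=x\otimes b_\lambda$. So $(x,b_\lambda)$ is fixed, and $x\otimes b_\lambda$ is good because it has depth $1$. By (7), $(x,b_{\lambda+\nu})$ is fixed for all $\nu$. By (7) with $\lambda$ and $\nu$ exchanged, $x$ is good.

Thus every element is good. By (LR), $\tau$ fixes all highest elements, so $\tau=1$. ∎

## 5. Proof of Theorem A(1)

From now on $E(\lambda)$ is the set of eigenlines of $\mathcal A_\chi$ in $V(\lambda)$. These are weight lines, so $E(\lambda)$ has the required character. For objects $X_1,\dots,X_n$, take the disjoint union of the eigenline coverings over all tuples of blocks. This covering of $\overline F_n(\mathbb R)$ is functorial in the $X_k$, and its fibre at $\infty$ is $X_1\times\dots\times X_n$.

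### The product

At $D\in\overline M_{n+1}(\mathbb R)\subset\overline F_n(\mathbb R)$, the algebra is generated by $\mathcal A(D)$ and the diagonal copy of $\mathcal A_\chi$. The latter acts by scalars on the highest vectors of any given weight. So $\mathcal A(D)$ has simple spectrum on those vectors, and it splits $V(\underline\lambda)$ into irreducible summands. The eigenlines at $D$ are the $\mathcal A_\chi$-eigenlines in these summands.

Thus the fibre over $D$ is an object, in which two lines share a block when they generate the same summand. The summands vary continuously and equivariantly with $D$. Hence permutations, and transport inside $\overline M_{n+1}(\mathbb R)$, are isomorphisms of objects.

Let $N(X_1,\dots,X_n)$ be the fibre at $\rho_n(0)$, and let
$$P_n^\pm:X_1\times\dots\times X_n\to N(X_1,\dots,X_n)$$
be transport along $\rho_n$ from $t=\pm\infty$ to $t=0$. These maps preserve weights. As in [HKRW, KR], **define the product by declaring $P_2^+$ to be an isomorphism.**

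The permutation $w=w_{1n}$ takes $\rho_n(t)$ to $\rho_n(-t)$, so $wP_n^\pm=P_n^\mp w$. The monodromy of $s_{1n}$ is therefore
$$R_n=(P_n^+)^{-1}wP_n^+=w\,(P_n^-)^{-1}P_n^+.$$
In particular, $\sigma:=R_2$ is a natural isomorphism of objects $X\times Y\to Y\times X$.

**Lemma 5.** *The product satisfies (A1). Moreover, for $n\ge3$ and $1\le k<n$,*
$$R_n=(1\times\sigma_{X_k,X_{k+1}}\times1)\circ R_{n-1},\tag{8}$$
*where $R_{n-1}$ is taken for the objects $X_1,\dots,X_k\times X_{k+1},\dots,X_n$.*

*Proof.* For $(t,a)\in[-\infty,\infty]\times[0,1]$, consider the configuration with gaps
$$z_l-z_{l+1}=t\quad(l\ne k),\qquad z_k-z_{k+1}=\frac{at}{1+(1-a)|t|}.$$
By (S1), this extends to a continuous map from the closed rectangle to $\overline F_n(\mathbb R)$. Indeed, the gaps extend continuously and have a common sign, so all $\delta_{pq}$ extend. Triples collide only at $t=0$. There the gaps divided by $t$ tend to $1,\dots,a,\dots,1$, so the ratios extend too.

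Consider the sides of the rectangle.

- The side $a=1$ is $\rho_n$.
- On the sides $t=\pm\infty$, the points $k,k+1$ have gap $\pm a/(1-a)$, and all other distances are infinite.
- On the side $a=0$, these two points have collided, and the remaining configuration follows $\rho_{n-1}$. By (G2), the covering there is that of $X_1,\dots,N(X_k,X_{k+1}),\dots,X_n$. At $t=0$ this identification respects blocks and labels, since each line generates its own summand.

Let $\Gamma$ be transport along the segment $t=0$, from $a=0$ to $a=1$. This segment lies in $\overline M_{n+1}(\mathbb R)$, so $\Gamma$ is an isomorphism of objects. The two halves of the rectangle give
$$P_n^\pm=\Gamma\circ P_{n-1}^\pm\circ(1\times P_2^\pm\times1).\tag{9}$$
For $n=3$ and $k=1,2$, this shows that $P_3^+$ is an isomorphism for both bracketings. That proves (A1).

Put $M_n=(P_n^-)^{-1}P_n^+$. When we substitute (9), $\Gamma$ cancels. Naturality of $M_{n-1}$ with respect to the isomorphism $P_2^+$ then gives $M_n=(1\times M_2\times1)M_{n-1}$. Reversing the order of the factors gives (8). ∎

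### The trivial component

The following is a Perron–Frobenius argument for the cone of positive matrices, as in Lieb's spin reflection positivity [L].

**Lemma 6.** *The product satisfies (A2).*

*Proof.* Give $V=V(\lambda)$ a Hermitian product invariant under the compact real form of $\mathfrak g$. Then $\chi$ is Hermitian, and $\Omega=\sum_a x_a\otimes x_a$ for a basis $(x_a)$ of $\mathfrak g$ acting by Hermitian operators.

Identify $V^*\otimes V$ with $\operatorname{End}V$. At $z_1-z_2=t>0$, the element $\frac t2(H_2-H_1)$ acts as
$$L_t(A)=\tfrac t2(\chi A+A\chi)+\sum_a x_aAx_a.$$
This is a self-adjoint operator on the real space of Hermitian matrices, with $\langle A,A'\rangle=\operatorname{tr}AA'$. We claim that its largest eigenvalue is simple for every $t\ge0$.

Let $A$ be an eigenvector for that eigenvalue. Write $A=A_+-A_-$ with $A_\pm\ge0$ and $A_+A_-=0$. The matrix $|A|=A_++A_-$ has the same norm as $A$, and
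$$\langle|A|,L_t|A|\rangle-\langle A,L_tA\rangle=4\sum_a\operatorname{tr}(A_+x_aA_-x_a)\ge0.$$
So $|A|$ lies in the same eigenspace, and hence so do $A_\pm$. If $A_\pm v=0$, then
$$0=\langle v,L_t(A_\pm)v\rangle=\sum_a\langle x_av,A_\pm x_av\rangle.$$
Thus $\ker A_\pm$ is $\mathfrak g$-stable, and each of $A_\pm$ is zero or invertible. Therefore $A$ is definite. The eigenspace contains no nonzero traceless matrix, so it is a line.

This line depends continuously on $t$. For $t>0$ it is an eigenline of the whole Gaudin algebra, by commutativity.

At $t=0$ the identity matrix is an eigenvector, and it is not orthogonal to a definite matrix. So the line is then the trivial summand. As $t\to+\infty$, the operator $L_t/t$ tends to $A\mapsto\frac12(\chi A+A\chi)$. Since $\chi$ is regular dominant, the largest eigenvalue of this limit is simple. Its eigenvector is the projector onto the highest line of $V$, which spans the line $(v_{\lambda^*},u_\lambda)$. So $P_2^+$ takes $(v_{\lambda^*},u_\lambda)$ to the trivial summand. ∎

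### Conclusion

By Theorem B, there are bijections $E(\lambda)\cong B(\lambda)$ identifying objects, morphisms and products with normal crystals, their morphisms and their tensor products.

Equation (8) for $n=3$ and $k=1,2$ gives the cactus axiom (2). By Theorem C, $\sigma$ is the Henriques–Kamnitzer commutor. Iterating (8) with $k=n-1$ shows that $R_n$ is the crystal reversal (3).

Finally, by (G2), $s_{pq}$ acts as $1\times R_{q-p+1}\times1$, and $S_n$ permutes the factors of the fibre at $\infty$. This proves Theorem A(1). ∎

**Remark.** We have identified the underlying sets, the product and the commutor. This is the equivalence of concrete coboundary categories in [KR, Theorem 7.2].

## 6. Proof of Theorem A(2) and (3)

We first check that the coverings exist for every shift $\eta$.

**Lemma 7.** *There is $c>0$ such that, over the part $|\hbar|<c$ of either real form, the eigenlines in $V(\underline\lambda)_\mu$ of $\mathcal A^{\rm trig}_{\chi/\hbar+\eta}(C)$ for $\hbar\ne0$ and of $\mathcal A_\chi(C)$ for $\hbar=0$ form a covering.*

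*Proof.* It suffices to show that each element of $\mathcal A_\chi(C_0)$, for $C_0\in\overline F_n(\mathbb R)$, extends to a continuous local section of this family. Indeed, by (G1) we may choose an element with distinct eigenvalues. Its eigenlines remain distinct nearby and give the covering near $C_0$. Properness of $\hbar$ then supplies $c$.

For $\eta=0$ the sections exist by (G3). We reduce to this case by adding a point $*$ on a bubble with the point $0$. This defines a continuous map $C\mapsto C'$ into $\overline{\mathcal F}_{n+1}$, with $\delta_{*k}=1/\hbar$ and $\delta_{k*}=\infty$.

On the subalgebra of $U\mathfrak g$ spanned by elements of weight $\le0$, the highest diagonal matrix coefficient of the Verma module $M(\eta)$ is a character $\pi$. We claim that $\pi$, applied in the factor $*$, maps the unshifted algebra at $C'$ onto the shifted algebra at $C$. Applying $\pi$ to sections then finishes the proof.

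For $\hbar=0$, the claim follows from $\mathcal A_\chi(C')=\mathcal A_\chi\otimes\mathcal A_\chi(C)$. For $\hbar\ne0$, the algebra $\mathcal A(C')$ is generated by $\Delta_{0*}\mathcal A(C)$ and some invariant elements $b$ in the factors $0,*$. Since the coproduct preserves $U\mathfrak b_-$, we have
$$\pi\circ\psi_{\chi/\hbar}\circ\Delta_{0*}=\psi_{\chi/\hbar+\eta}.$$
Each $\psi_{\chi/\hbar}(b)$ is an element of weight zero in $U\mathfrak g\otimes(U\mathfrak n_+)^{\otimes n}$, so $\pi$ sends it to a scalar. This proves the claim. ∎

Let $\mathcal Y$ be the part $|\hbar|<c$ of either real form. Every compact subset of the real form can be scaled into $\mathcal Y$. So (S2) gives $\pi_1^{S_n}(\mathcal Y,\infty)=vC_n$, and $O\cap\mathcal Y$ is contractible.

Let $\gamma$ be a path in $\mathcal Y$ from $x\in O$ to $wx$. Joining its ends to $\infty$ inside $O$ defines an element $[w,\gamma]\in vC_n$. This element has two properties:

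- It does not change when $x$ and $\gamma$ are deformed with $x$ staying in $O$.
- It equals $w\in S_n$ if $\gamma$ lies in $O$.

Applied to a nonzero fibre, this construction gives homomorphisms $MC_n\to vC_n$ and $\widetilde{AC}_n\to vC_n$. By Lemma 7, the trigonometric monodromy factors through them. It remains to find the images of the named elements.

The paths of $t_p$ and $r$ lie in $O$, since no ratio $\zeta_k/\zeta_l$ with $k\ne l$ equals $1$ along them. So $t_p$ maps to $(p\ \,p{+}1)$, and $r$ maps to the long cycle. This use of $O$ is taken from [KR].

For $s_{pq}$, put $m=(p+q)/2$ and let $t$ run from $1$ to $-1$ in
$$z_k=\begin{cases}-m-t(k-m)&k\in[p,q],\\-k&k\notin[p,q].\end{cases}\tag{10}$$
For small $\hbar>0$ in the split case, or small $\hbar/\sqrt{-1}>0$ in the compact case, put $\zeta_k=e^{-\hbar z_k}$. This path starts in the base chamber and crosses exactly the wall where $p,\dots,q$ collide. So it represents $s_{pq}$. Here we follow [KR] in taking $\hbar$ on the positive half-axis. For the other sign, the base chamber is taken to be the one containing $\zeta_k=e^{\hbar k}$, and the argument is the same.

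Along this path,
$$\delta_{kl}=\frac{1-e^{-\hbar(z_k-z_l)}}{\hbar}.$$
The quotient of this by $z_k-z_l$ tends uniformly to $1$ as $\hbar\to0$. So by (S1), the path deforms to the path (10) in $\overline F_n(\mathbb R)$.

Next replace $z_k$, for $k\notin[p,q]$, by $-m-(k-m)/a$, and let $a$ go from $1$ to $0$. We obtain the part $|t|\le1$ of $\ell_{pq}$, and the rest of $\ell_{pq}$ lies in $O$. The endpoints stay in $O$ throughout. Hence $s_{pq}\mapsto s_{pq}$ in both cases.

The $s_{pq}$ and the adjacent transpositions generate $vC_n$, so $MC_n\to vC_n$ is surjective. Parts (2) and (3) now follow from part (1). ∎

**Remark (Etingof's conjecture).** By (9) and induction, $P_n^+$ is an isomorphism of objects. It therefore identifies the components of $B(\lambda^1)\otimes\dots\otimes B(\lambda^n)$ with the homogeneous Gaudin eigenlines in the multiplicity spaces. Shrinking (10) by a factor tending to $0$ deforms it to the generator $s_{pq}$ of $\pi_1^{S_n}(\overline M_{n+1}(\mathbb R))$, while its base point moves along $\rho_n$. So the homogeneous monodromy is given by crystal reversals, which recovers the monodromy theorem of [HKRW].
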